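\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\def\dist{{\rm dist}}
\def\d{{\rm d}}
\def\e{{\rm e}}
\def\i{{\rm i}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\BB{\mathbb{B}}
\def\SS{\mathbb{S}}
\def\HH{{\rm H}}
\def\H{{\mathcal H}}
\def\M{{\mathcal M}}
\def\V{{\mathcal V}}
\def\W{{\mathcal W}}
\def\K{{\mathcal K}}
\def\C{{\mathcal C}}
\def\N{{\mathcal N}}
\def\QQ{{\mathcal Q}}
\def\AA{{\mathfrak A}}
\def\E{{\mathfrak E}}
\def\nn{{\mathfrak n}}
\def\qq{{\mathfrak q}}
\def\rr{{\mathfrak r}}
\def\LL{\boldsymbol{\Lambda}}
\def\ee{\boldsymbol{e}}
\def\eps{\varepsilon}
\def\l{\langle}
\def\r{\rangle}
\def\pt{\partial_t}
\def\ptt{\partial_{tt}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\title[Viscoelasticity with slowly fading memory]
{Finite and infinite dimensional attractors\\ in viscoelasticity with slowly fading memory}
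\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper deals with the equation of viscoelasticity
$$\ptt u-\Delta u-\int_0^\infty\mu(s)\Delta[u(t)-u(t-s)]\d s+f(u)=g$$
in a bounded domain of $\R^3$, when the summable nonincreasing kernel $\mu$ need not
decay exponentially. For every such kernel there is a compact regular attractor, which
attracts bounded sets up to the free translation of the initial history.
If $\mu$ has a finite moment of some positive order, then for generic $g$ the attractor lies in a set
of finite fractal dimension attracting at an algebraic rate, which is essentially optimal for power laws.
Genericity cannot be dropped: for every power law kernel with finite first moment, we construct
smooth $f$ and $g$ in the ball for which the attractor has infinite fractal dimension,
both in the history space and in the minimal state space.
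Thus finite dimensionality, which is unconditional under the usual exponential decay assumption,
fails for algebraic memory.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
The stress in a viscoelastic solid depends on the entire past of its deformation.
In a bounded domain $\Omega\subset\R^3$ with smooth boundary, the basic model for this effect is
\begin{equation}
\label{EQ}
\ptt u-\Delta u-\int_0^\infty\mu(s)\Delta[u(t)-u(t-s)]\d s+f(u)=g,
\end{equation}
where $u$ vanishes on $\partial\Omega$ and is assigned for $t\leq0$.
The memory is the only source of dissipation.
Throughout the paper, the kernel $\mu\not\equiv0$ is nonnegative, nonincreasing, summable and
locally absolutely continuous on $\R^+=(0,\infty)$. It may blow up at zero and it may have flat zones. We write
$$k(s)=\int_s^\infty\mu(y)\d y,\qquad \kappa=k(0).$$
The force $g$ belongs to $L^2(\Omega)$, and $f\in\C^2(\R)$ satisfies
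\begin{equation}
\label{ASSF}
f(0)=0,\qquad |f''(u)|\leq C(1+|u|),\qquad \liminf_{|u|\to\infty}\frac{f(u)}u>-\lambda_1,
\end{equation}
where $\lambda_1$ is the lowest Dirichlet eigenvalue of $-\Delta$.

Since the work of Dafermos \cite{DAF}, equation \eqref{EQ} is viewed as a semigroup on a space containing the
history of $u$. A central question is whether the infinitely many degrees of freedom of this system
reduce to finitely many in the long run. More precisely, one asks whether there is an attractor $\AA$
with finite fractal dimension
$$\dim\AA=\limsup_{\eps\to0}\frac{\ln {\rm N}_\eps(\AA)}{\ln(1/\eps)},$$
where ${\rm N}_\eps(\AA)$ is the least number of balls of radius $\eps$ covering $\AA$.

Global attractors for \eqref{EQ} were constructed in \cite{CMP,CP,Rocky,GMP}. Danese, Geredeli and Pata \cite{DGP}
then answered the question in the affirmative. For $\mu'<0$ and for \emph{all} $f$ and $g$ as above, they
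obtained an exponential attractor, both in the history space and in the minimal state space of \cite{FGP}.
See \cite{LY} for time-dependent kernels. The results on \eqref{EQ} just quoted
all require, at least, that for some $\Theta\geq1$ and $\delta>0$
\begin{equation}
\label{NEC}
\mu(t+s)\leq\Theta\e^{-\delta t}\mu(s),\quad\forall t,s>0.
\end{equation}
Without \eqref{NEC} the initial history does not fade uniformly in the energy norm \cite{CHEP}, and for this reason the
condition is regarded as the natural limit of the theory (cf.\ \cite[Sec.\ 5.3]{DGP}).
However, it excludes the power law relaxation used to describe polymers and rocks. For instance, the fractional Zener model
has $\mu(s)\sim cs^{-p}$ with $1<p<2$ (see \cite{MAI}).
For slowly decaying kernels, the literature known to us concerns decay rates for linear equations
\cite{GM,HW,PRU2} and convergence of single trajectories \cite{BAR}, and leaves the question above open.

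We prove the following facts, none of which assumes \eqref{NEC}.
\begin{itemize}
\item[$\bullet$] For every kernel there is a compact regular attractor $\AA$. The free translation of the
initial history is the only obstruction to uniform attraction (Theorem \ref{THM1}).
\smallskip
\item[$\bullet$] If $\mu$ has a finite moment of some positive order, then $\dim\AA<\infty$ for an open dense
set of forces $g$. Moreover, $\AA$ lies in a finite-dimensional set attracting at an algebraic rate (Theorem \ref{THM2}).
\smallskip
\item[$\bullet$] If $\mu$ behaves like $s^{-p}$ with $p>2$ and $\Omega$ is the unit ball, there are smooth $f$ and $g$ for which
$\dim\AA=\infty$, even in the minimal state space (Theorem \ref{THM3}).
\end{itemize}

\smallskip
The last result may look paradoxical, because \eqref{EQ} is a gradient system and has no recurrent dynamics.
But a gradient flow can be chaotic for a long finite time, while sliding down a gentle slope.
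We produce a transient with $N$ binary choices, whose duration and inverse amplitude are polynomial in $N$.
An algebraic kernel remembers all the choices with polynomial accuracy. This gives about $2^N$ states
at mutual distance $N^{-C}$, which an exponential kernel would not keep apart.

Several tools are adapted from earlier work. Integrable resolvents for viscoelasticity go back to
Pr\"uss \cite{PRU1,PRU2} and to Hannsgen and Wheeler \cite{HW}, under other hypotheses on the kernel.
Bounding the time spent away from equilibria is a device of Babin and Vishik \cite{BV}, and
estimating differences through a weaker norm is the quasi-stability idea of \cite{CL}.
The counterexample draws on topological horseshoes \cite{KY}, and on the realization of vector fields near a
multiple eigenvalue, used for parabolic equations in \cite{PR}.

\subsection*{Outline of the paper}
The spaces and the semigroup are introduced in Sec.\ \ref{SecSET}. In Sec.\ \ref{SecTR} we turn \eqref{EQ} into a
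convolution equation with a summable kernel. The attractor is constructed in Sec.\ \ref{SecEX}, and its generic
finite dimensionality is proved in Sec.\ \ref{SecFIN}. The counterexample occupies Sec.\ \ref{SecINF} and Sec.\ \ref{SecLAST}.

\section{Functional Setting and Notation}
\label{SecSET}

\subsection{Notation}
Let $A=-\Delta$ with Dirichlet conditions, with eigenvalues $\lambda_n$ and orthonormal eigenfunctions $e_n$. We set
$\HH=L^2(\Omega)$, with norm $\|\cdot\|$ and inner product $\l\cdot,\cdot\r$, and
$$\HH^1={\rm dom}(A^{1/2}),\qquad \|u\|_1=\|A^{1/2}u\|,\qquad \HH^2={\rm dom}(A).$$
Spaces are complexified when needed. The letters $c,C$ denote positive constants, and $Q$ a positive nondecreasing
function; they may change from line to line. We write $\l t\r=1+|t|$ and
$\dist(\mathcal B_1,\mathcal B_2)=\sup_{b_1\in\mathcal B_1}\inf_{b_2\in\mathcal B_2}\|b_1-b_2\|$, in the norm of the relevant space.
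The symbol $*$ is convolution on $\R$, kernels defined on $\R^+$ being extended by zero, and a hat denotes the Laplace transform.

By \eqref{ASSF}, the map $F(u)=g-f(u)$ from $\HH^1$ to $\HH$ is Lipschitz on bounded sets. If $\mathcal B$ is bounded in
$\HH^2\subset L^\infty(\Omega)$ and $d_\imath$ is the $\HH^1$-distance of $u_\imath$ from $\mathcal B$, the H\"older inequality gives
\begin{equation}
\label{LIP}
\|F(u_1)-F(u_2)\|\leq C_{\mathcal B}\|u_1-u_2\|+C(d_1^2+d_2^2)\|u_1-u_2\|_1.
\end{equation}
The set of equilibria $\SS=\{u\in\HH^2:Au=F(u)\}$ is bounded in $\HH^2$ and compact in $\HH^1$.

\subsection{Memory and state spaces}
The history space and the minimal state space are
$$\H=\HH^1\times\HH\times\M,\qquad \V=\HH^1\times\HH\times L^2_{1/\mu}(\R^+;\HH^1),$$
where $\M=L^2_\mu(\R^+;\HH^1)$. We denote by $\BB(r)$ the closed ball of radius $r$ about zero in $\H$.
As in \cite{DGP,FGP}, the minimal state of $(u,v,\eta)\in\H$ is
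$$\LL(u,v,\eta)=(u,v,\Lambda\eta),\qquad (\Lambda\eta)(\tau)=-\int_0^\infty\mu'(\tau+s)\eta(s)\d s.$$
It retains only the information which affects the future. By the Cauchy--Schwarz inequality and the Fubini theorem,
$\LL:\H\to\V$ is a contraction, and
\begin{equation}
\label{LAM}
\int_t^\infty(\Lambda\eta)(\tau)\d\tau=\int_0^\infty\mu(t+s)\eta(s)\d s,\qquad
\int_t^\infty\|(\Lambda\eta)(\tau)\|_1\d\tau\leq\sqrt{k(t)}\,\|\eta\|_\M.
\end{equation}

\subsection{The solution semigroup}
With $\eta^t(s)=u(t)-u(t-s)$, equation \eqref{EQ} becomes
\begin{equation}
\label{SYS}
\begin{cases}
\displaystyle\ptt u+Au+\int_0^\infty\mu(s)A\eta(s)\d s=F(u),\\
\pt\eta=-\partial_s\eta+\pt u,\qquad \eta^t(0)=0.
\end{cases}
\end{equation}
The following facts are standard and do not involve \eqref{NEC} (see \cite{CHEP,Rocky}).
The linear part generates a contraction semigroup on $\H$, and \eqref{SYS} generates a continuous semigroup
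$S(t)z=(u(t),\pt u(t),\eta^t)$, where $z=(u_0,v_0,\eta_0)$. The energy
$$E(u,v,\eta)=\frac12\|(u,v,\eta)\|_\H^2+\int_\Omega\int_0^{u(x)}f(y)\d y\,\d x-\l g,u\r$$
is nonincreasing along trajectories. It is bounded on bounded sets and has bounded sublevel sets, so that
$S(t)\BB(r)\subset\BB(Q(r))$. Finally,
$$\eta^t=\psi^t+R(t)\eta_0,\qquad \psi^t(s)=u(t)-u((t-s)_+),$$
where $(R(t)\eta_0)(s)$ equals $\eta_0(s-t)$ for $s>t$ and zero otherwise.
The contraction $R(t)\eta_0$ does not depend on the dynamics. We remove it by setting
$$\tilde S(t)z=S(t)z-(0,0,R(t)\eta_0)=(u(t),\pt u(t),\psi^t).$$
The initial history then appears only through a forcing term:
\begin{equation}
\label{FORCED}
\ptt u+Au+\int_0^\infty\mu(s)A\psi^t(s)\d s+Ah(t)=F(u),\qquad h(t)=\int_t^\infty(\Lambda\eta_0)(\tau)\d\tau.
\end{equation}

\section{The Transformed Equation}
\label{SecTR}

\subsection{A Wiener lemma}
Given a separable Hilbert space and $b\geq0$, let $\W_b$ be the class of strongly measurable functions $K$ on $\R$,
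with values in the bounded operators, such that
$$\sum_{j\in\Z}\l j\r^b\sup_{t\in[j,j+1]}\|K(t)\|<\infty.$$
This class is closed under convolution, also with measures having a finite moment of order $b$.
If $|\cdot|_b$ is the $\ell^1$ or $L^1$ norm with weight $\l\cdot\r^b$, convolution powers satisfy
\begin{equation}
\label{POW}
|x^{*n}|_b\leq n^{b+1}|x|_b|x|_0^{n-1}.
\end{equation}

\begin{lemma}
\label{WIENER}
Let $K\in\W_b$, and let $I+\hat K(\i\omega)$ have an inverse bounded uniformly in $\omega\in\R$.
Then the inverse equals $I+\hat K^\sharp(\i\omega)$ for some $K^\sharp\in\W_b$.
Hence, for bounded functions, $x+K*x=y$ if and only if $x=y+K^\sharp*y$.
\end{lemma}

\begin{proof}
By the Plancherel theorem, $\mathcal T=I+K*$ is invertible on $L^2(\R)=\ell^2(\Z;L^2(0,1))$.
On the latter space $\mathcal T$ is the convolution with a sequence of operators of finite $|\cdot|_b$ norm.
Its symbol is continuous, hence invertible at every point.
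The Bochner--Phillips theorem \cite{BP} states that a pointwise invertible, absolutely convergent Fourier series with
coefficients in a Banach algebra has an absolutely convergent inverse. Thus $|\mathcal T^{-1}|_0<\infty$.
Choose a finitely supported sequence $\mathcal T_1$ with $|I-\mathcal T\mathcal T_1|_0<1$.
By \eqref{POW}, the Neumann series for $\mathcal T^{-1}=\mathcal T_1(\mathcal T\mathcal T_1)^{-1}$ converges in the norm $|\cdot|_b$.
For a vector $x$, define
$$K^\sharp(\cdot)x=-K(\cdot)x+K*\mathcal T^{-1}(K(\cdot)x).$$
Applying the Cauchy--Schwarz inequality on unit intervals, we find $K^\sharp\in\W_b$. Its transform is
$-\hat K+\hat K(I+\hat K)^{-1}\hat K=(I+\hat K)^{-1}-I$.
\end{proof}

\subsection{The resolvent}
Let $G(t)v$ be the first component of the solution of \eqref{SYS} with $F=0$ and datum $(0,v,0)$.
Then $A^{1/2}G$ and $G'$ are bounded on $\R^+$ as operators on $\HH$. For $\Re\zeta>0$ we have
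$$\hat G(\zeta)e_n=\frac{e_n}{D_n(\zeta)},\qquad D_n(\zeta)=\zeta^2+\lambda_nm(\zeta),\qquad
m=1+\kappa-\hat\mu=1+\zeta\hat k.$$
The function $1/m$ is the transform of the finite measure $\nn=\sum_{n\geq0}(1+\kappa)^{-n-1}\mu^{*n}$.
By \eqref{POW}, $\nn$ has a finite moment of order $b$ whenever $\mu$ does.

On the imaginary axis, $1\leq\Re m\leq1+2\kappa$ and
\begin{equation}
\label{IM}
\omega\,\Im m(\i\omega)=-\int_0^\infty\mu'(s)(1-\cos\omega s)\d s>0,\quad\forall\omega\neq0.
\end{equation}
Restricting the integral to a compact interval where $\mu'\not\equiv0$ and using the Riemann--Lebesgue lemma,
we see that it is bounded away from zero for $\omega^2\geq\lambda_1/2$. Consequently,
\begin{equation}
\label{DN}
|D_n(\i\omega)|\geq c\big(|\omega|+\sqrt{\lambda_n}\,\big).
\end{equation}
Indeed, this follows from the imaginary part of $D_n$ if $\lambda_n/2\leq\omega^2\leq2(1+2\kappa)\lambda_n$, and from the real part otherwise.

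\begin{proposition}
\label{RES}
Let $b\geq0$ be such that $\int_0^\infty s^b\mu(s)\d s<\infty$. Then $A^{1/2}G$ and $G'$ belong to $\W_b$.
Moreover, $\int_0^\infty G=A^{-1}$ and $\int_0^\infty G'=0$.
\end{proposition}

\begin{proof}
Put $G_0=\e^{-t}G$, $G_1=\e^{-t}G'$ and $\mu_1=(1-\e^{-t})\mu$.
Since $\mu$ is monotone and summable, $\mu_1(0^+)=0$ and $|\mu_1|_b+|\mu_1'|_b<\infty$.
Hence $\mu_1\in\W_b$ and $|\hat\mu_1(\i\omega)|\leq C/\l\omega\r$. The kernel
$$K=G_0-2G_1-(\e^{-t}\nn)*\big[\mu_1I-(\mu_1'+\mu_1)*G_1\big]$$
therefore belongs to $\W_b$. Using the identities
$$m(\zeta+1)A\hat G_0(\zeta)=I-(\zeta+1)\hat G_1(\zeta),\qquad
D_n(\zeta+1)-D_n(\zeta)=2\zeta+1+\lambda_n\hat\mu_1(\zeta),$$
we obtain
$$(I+\hat K(\zeta))e_n=\frac{D_n(\zeta)}{D_n(\zeta+1)}\,e_n,\qquad\Re\zeta\geq0.$$
From \eqref{DN} and $\lambda_n\leq|D_n(\i\omega)|+\omega^2$ it follows that $|D_n(\i\omega+1)|\leq C|D_n(\i\omega)|$.
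Thus Lemma \ref{WIENER} applies to $K$. Now $G+K*G=G_0$, the functions $A^{1/2}G$ and $G'$ are bounded, and $K$ commutes with $A$. Hence
$$A^{1/2}G=A^{1/2}G_0+K^\sharp*A^{1/2}G_0,\qquad G'=G_0'+K^\sharp*G_0',$$
and both belong to $\W_b$. The integrals are found by letting $\zeta\to0$ in $\hat G$ and $\zeta\hat G$.
\end{proof}

In particular, taking $b=0$, the function
$$\gamma(t)=\|A^{1/2}G(t)\|+\|G'(t)\|$$
is bounded, summable and vanishes at infinity.

\begin{lemma}
\label{DUH}
The first component of $S(t)z$ satisfies
\begin{equation}
\label{VOL}
u(t)=u_z(t)+\int_0^tG(t-\tau)F(u(\tau))\d\tau,
\end{equation}
where $\|u_z(t)\|_1+\|\pt u_z(t)\|\leq\qq(t)\|z\|_\H$ for a bounded function $\qq$ vanishing at infinity.
If $\mu$ has a finite moment of order $2\beta$, then $\qq(t)\leq C\l t\r^{-\beta}$.
\end{lemma}

\begin{proof}
Here $u_z$ is the solution of the linear problem. Let $G_2(t)=I-\int_0^tAG$.
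Taking Laplace transforms in \eqref{FORCED} with $F=0$, we get $m\hat G_2=\hat k+\zeta\hat G$ and
$$u_z=Gv_0+G_2[u_0+h(0)]+G_2*h'-h.$$
Thus $G_2=\nn*(kI+G')$ and $G_2'=-AG$. The norms of $G_2(t)$ on $\HH^1$, and of $G_2'(t)$ from $\HH^1$ to $\HH$,
are therefore bounded and vanish at infinity. Under the moment assumption they are $O(t^{-2\beta})$.
We conclude by splitting the convolution at $t/2$ and using \eqref{LAM}.
\end{proof}

\subsection{Complete bounded solutions}
Let $\K$ be the set of bounded continuous functions $u:\R\to\HH^1$ such that
$$u=G*F(u).$$
If $u\in\K$, then $\pt u=G'*F(u)$ and $u$ solves \eqref{EQ} on $\R$. By uniqueness for the scalar equation on each eigenmode,
$$z(t)=\big(u(t),\pt u(t),u(t)-u(t-\cdot)\big)$$
is a bounded trajectory of $S(t)$ defined for all $t\in\R$. Conversely, every such trajectory has this form, as we see by
letting the initial time tend to $-\infty$ in \eqref{VOL}. We define
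$$\AA=\{z(0):u\in\K\}.$$
Clearly $S(t)\AA=\AA$. Since forward orbits are bounded, $z(T)\in\AA$ also when $u$ is only a distributional
solution of \eqref{EQ} on $(-\infty,T]$, with $(u,\pt u)$ bounded and continuous in $\HH^1\times\HH$.

\section{Attractors: Existence and Regularity}
\label{SecEX}

\subsection{Statement of the theorem}
No decay rate is imposed on $\mu$ in this section.

\begin{theorem}
\label{THM1}
The invariant set $\AA$ is compact in $\H$ and bounded in $\HH^2\times\HH^1\times L^2_\mu(\R^+;\HH^2)$. For every $r\geq0$,
$$\lim_{t\to\infty}\dist(\tilde S(t)\BB(r),\AA)=0.$$
\end{theorem}

\subsection{Proof of Theorem \ref{THM1}}
Given $\rho,L>0$, we say that a time $t$ is \emph{quiet} for a function $u$ if there is $u_\star\in\SS$ such that
$$\|u(\tau)-u_\star\|_1\leq\rho\quad\text{whenever }|\tau-t|\leq L.$$

\begin{lemma}
\label{QUIET}
Given $R,\rho,L>0$, there is $N$ with the following property. For each $r$ there is $t_r$ such that, if
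$z\in\BB(r)$, $t_0\geq t_r$ and $\|\tilde S(t)z\|_\H\leq R$ for $t\geq t_0/2$,
then at most $N$ of the times $t_n=t_0+n$, $n\geq0$, fail to be quiet.
\end{lemma}

\begin{proof}
Multiply \eqref{FORCED} by $\pt u$. The computation is legitimate on each eigenmode, where $\psi^t(s)$ is Lipschitz
in $t$ and $s$. Summing over the modes, we get
$$\Big[E(\tilde S(t)z)+\l h,Au\r\Big]_{t_0}^{t'}-\frac12\int_{t_0}^{t'}\!\!\int_0^\infty\mu'(s)\|\psi^t(s)\|_1^2\d s\,\d t
=\int_{t_0}^{t'}\l h',Au\r\d t.$$
If $r\sqrt{k(t_r)}\leq1$, then by \eqref{LAM} the double integral is bounded in modulus by $Q(R)$.
Fix a bounded set $P\subset\R^+$ of positive measure on which $-\mu'\geq c$, take $t_r\geq\sup P$, and put
$$\varpi(s)^2=\int_{t_0}^\infty\|u(t+s)-u(t)\|_1^2\d t.$$
Then $\int_P\varpi^2\leq Q(R)$. Moreover, $\varpi$ is subadditive and $\varpi(y)\leq\varpi(s+y)+\varpi(s)$.
For small $y$, the set $P\cap(P-y)$ has measure at least $|P|/2$, and integrating over it gives $\varpi(y)\leq Q(R)$. Hence
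\begin{equation}
\label{MOD}
\varpi(s)\leq Q(R)\l s\r,\quad\forall s\geq0.
\end{equation}

The map $A^{-1}F$ is compact on $\HH^1$. So there is $\delta\in(0,\rho/4)$ such that every $y$ with $\|y\|_1\leq R$ and
$\|y-A^{-1}F(y)\|_1\leq2\delta$ lies within $\rho/4$ of $\SS$.
Let $\ell\geq L+1$ and $\delta'\leq\delta$, and set $I_n=[t_n-2\ell,t_n+2\ell]$.
By \eqref{MOD}, the sum over $n\geq2\ell$ of $\iint_{I_n\times I_n}\|u(t)-u(\tau)\|_1^2$ is bounded in terms of $R$ and $\ell$.
Thus, for all but $N=N(R,\ell,\delta')$ values of $n$, there is $y\in u(I_n)$ with
$$\int_{I_n}\|u(t)-y\|_1^2\d t\leq\delta'^2.$$
For such $n$ and for $|t-t_n|\leq\ell$, formula \eqref{VOL} and the identity $\int G=A^{-1}$ yield
$$\|u(t)-A^{-1}F(y)\|_1\leq Q(R)\Big(\delta'+\int_\ell^\infty\gamma\Big)+Q(r)\Big(\qq(t)+\int_{t_0/2}^\infty\gamma\Big).$$
We make the right-hand side less than $\delta$ by choosing first $\ell$ and $\delta'$, independently of $r$, and then $t_r$.
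Averaging in $t$ gives $\|y-A^{-1}F(y)\|_1\leq2\delta$. Therefore $t_n$ is quiet.
\end{proof}

The non-quiet times are handled by the next inequality. Let $B\subset\R$ have finite measure, and let $x\geq0$ be bounded and measurable.
Then, for any constant $a\geq0$,
\begin{equation}
\label{GRON}
x\leq a+\gamma*\Big[\Big(\frac1{2\|\gamma\|_{L^1}}+C{\bf 1}_B\Big)x\Big]
\quad\Rightarrow\quad x\leq2a\,\e^{2C\|\gamma\|_{L^\infty}|B|}.
\end{equation}
Indeed, $\bar x(t)=\sup_{\tau\leq t}x(\tau)$ satisfies $\bar x(t)\leq2a+2C\|\gamma\|_{L^\infty}\int_{-\infty}^t{\bf 1}_B\bar x$, and the Gronwall lemma applies.
Let $\rho_0$ be so small that the last coefficient in \eqref{LIP} is at most $1/(2\|\gamma\|_{L^1})$ when $d_1,d_2\leq\rho_0$.

\smallskip
\noindent
{\it Boundedness.} Let $u\in\K$. Applying Lemma \ref{QUIET} to $z(-n)$ and letting $n\to\infty$, we see that for each $\rho,L$ only finitely
many integers are not quiet. Hence $u(-n+\cdot)-u_{\star,n}\to0$ locally uniformly in $\HH^1$, for suitable $u_{\star,n}\in\SS$.
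Since $\int G'=0$ and $\mu$ is summable, $z(-n)-(u_{\star,n},0,0)\to0$ in $\H$.
As $E$ is nonincreasing, $E(z(t))\leq\max_{u_\star\in\SS}E(u_\star,0,0)$ for all $t$.
So $\AA$ is bounded, and the number of non-quiet integers is bounded uniformly on $\K$.

\smallskip
\noindent
{\it Regularity.} Let $u\in\K$ and $w=u(\cdot+\tau)-u$, so that $\|w\|\leq C|\tau|$.
Use \eqref{LIP} with $\mathcal B=\SS$ and Lemma \ref{QUIET} with $\rho=\rho_0$, $L=1$. Then $x=\|w\|_1$ satisfies the hypothesis of
\eqref{GRON} with $a=C|\tau|$ and with $|B|$ uniformly bounded. Thus $u$ is uniformly Lipschitz in $\HH^1$, and
$\pt u=G'*F(u)$ is uniformly Lipschitz in $\HH$. By \eqref{EQ}, $Au=\nn*(F(u)-\ptt u)$ is uniformly bounded in $\HH$.

\smallskip
\noindent
{\it Attraction.} Let $z_n\in\BB(r)$ and $\tau_n\to\infty$, and let $u_n(t)$ be the first component of $S(\tau_n+t)z_n$.
By the Arzel\`a--Ascoli theorem, a subsequence of $u_n$ converges locally uniformly in $\HH$.
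By Lemma \ref{QUIET} with $R=Q(r)$, the function $u_n(t)$ is within $\rho_0$ of $\SS$ for $t\geq t_r+1-\tau_n$, except on a union $B_n$ of at most $N$ intervals $[j,j+1]$, $j\in\Z$.
Passing to a further subsequence, ${\bf 1}_{B_n}\to{\bf 1}_B$ pointwise, with $|B|\leq N$.
By \eqref{VOL}, \eqref{LIP} and the Fatou lemma, the function
$$x(t)=\limsup_{n,n'\to\infty}\|u_n(t)-u_{n'}(t)\|_1$$
satisfies the hypothesis of \eqref{GRON} with $a=0$. Hence $u_n(t)$ converges in $\HH^1$ for every $t$.
By dominated convergence in \eqref{VOL} and in its time derivative, the limit $u$ belongs to $\K$ and
$\pt u_n(0)\to\pt u(0)$. The third component of $\tilde S(\tau_n)z_n$ is bounded in $L^\infty(\R^+;\HH^1)$ and converges pointwise to
$u(0)-u(-\cdot)$, so it converges in $\M$. We have shown that $\tilde S(\tau_n)z_n$ has a subsequence converging to a point of $\AA$.

\smallskip
\noindent
{\it Compactness.} Any sequence in $\AA$ can be written as $S(n)z_n$ with $z_n\in\AA$.
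It differs from $\tilde S(n)z_n$ by $O(\sqrt{k(n)})$, because the histories on $\AA$ are bounded in $L^\infty(\R^+;\HH^1)$.
The previous step completes the proof.
\qed

\subsection{Further remarks}
\noindent
{\bf I.} The pair $(u,\pt u)$ is attracted uniformly on all bounded subsets of $\H$, with no correction.

\smallskip
\noindent
{\bf II.} The set $\AA$ attracts in the usual sense every bounded set on which $R(t)\eta_0\to0$ uniformly.
This includes compact sets, and bounded sets whose histories are bounded in $L^\infty(\R^+;\HH^1)$.
Under \eqref{NEC} it includes all bounded sets, and $\AA$ is the classical global attractor.

\section{Attractors: Finite Dimension}
\label{SecFIN}

\subsection{Statement of the theorem}
An equilibrium $u_\star$ is \emph{hyperbolic} if $A+f'(u_\star)$ is injective.
For each $f$, the Sard--Smale theorem shows that all equilibria are hyperbolic for an open dense set of $g\in\HH$ (see \cite{BV}).

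\begin{theorem}
\label{THM2}
Assume that $\int_0^\infty s^{2\beta}\mu(s)\d s<\infty$ for some $\beta>0$, and that all equilibria are hyperbolic.
Then there is a compact set $\E\subset\H$ of finite fractal dimension such that $\AA\subset\E$ and
$$\dist(\tilde S(t)\BB(r),\E)\leq Q(r)\l t\r^{-\beta},\quad\forall t,r\geq0.$$
In particular, $\AA$ and $\LL\AA$ have finite fractal dimension in $\H$ and $\V$, respectively.
\end{theorem}

\subsection{Proof of Theorem \ref{THM2}}
The set $\SS$ is now finite. We first solve the equation linearized at an equilibrium.

\begin{lemma}
\label{HYP}
For each $u_\star\in\SS$, the kernel $K=Gf'(u_\star)$, acting on $\HH^1$, fulfills the assumptions of Lemma \ref{WIENER} with $b=2\beta$.
\end{lemma}

\begin{proof}
Multiplication by $f'(u_\star)$ is compact from $\HH^1$ to $\HH$. By \eqref{DN}, the operators $\hat G(\i\omega):\HH\to\HH^1$
are uniformly bounded and tend strongly to zero as $|\omega|\to\infty$. Hence $\hat K(\i\omega)$ is compact, is continuous in $\omega$,
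and vanishes at infinity in norm. It remains to show that $I+\hat K(\i\omega)$ is injective. An element $w$ of its null space solves
$$-\omega^2w+m(\i\omega)Aw+f'(u_\star)w=0.$$
If $\omega=0$, then $w=0$ by hyperbolicity. Otherwise, we multiply by $\bar w$, take the imaginary part and use \eqref{IM}.
\end{proof}

For $w:\R\to\HH^1$ we set
$$\|w\|_*=\sup_{t\in\R}\,\l t\r^{-\beta}\|w(t)\|_1.$$
Since $\l t-s\r\leq\l t\r\l s\r$, convolution with a kernel of $\W_\beta$ is bounded in such weighted norms.
Let $\mathcal B$ be a ball of $\HH^2$ about zero containing the values of all $u\in\K$.
By \eqref{LIP}, it has a bounded neighborhood $\N$ in $\HH^1$ on which
\begin{equation}
\label{LIP2}
\|F(u_1)-F(u_2)\|\leq C\|u_1-u_2\|+\frac1{2|\gamma|_\beta}\|u_1-u_2\|_1.
\end{equation}
Let $R=1+\max_{z\in\AA}\|z\|_\H$, and let $N$ be given by Lemma \ref{QUIET}, for parameters $\rho$ and $L\geq2$ chosen below.
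For $\eps\in(0,1]$, put $T=\lceil\eps^{-1/\beta}\rceil$. Let $\K_\eps$ be the set of measurable functions $u:\R\to\N$ such that
$$\|u-G*F(u)\|_*\leq\eps$$
and at most $N$ integers of $[-T,T]$ are not quiet. These sets increase with $\eps$. They all contain $\K$, by Theorem \ref{THM1} and Lemma \ref{QUIET}.

\begin{lemma}
\label{COVER}
For suitable $\rho$ and $L$, there is $D>0$ such that $\K_\eps$ is the union of at most $C\eps^{-D}$ sets of $\|\cdot\|_*$-diameter at most $C\eps$.
\end{lemma}

\begin{proof}
Take $2\rho$ smaller than the distance between any two equilibria. Each quiet integer then determines one equilibrium,
and consecutive quiet integers determine the same one. The \emph{itinerary} of $u$ is the list of its non-quiet integers in $[-T,T]$,
together with the equilibria attached to the other ones. There are at most $CT^N$ itineraries.

Let $u_1,u_2\in\K_\eps$ have the same itinerary. Their difference satisfies
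$$w=G*[F(u_1)-F(u_2)]+w_0,\qquad\|w_0\|_*\leq2\eps.$$
By \eqref{LIP2}, with a constant $C_1$ independent of $\rho$ and $L$,
\begin{equation}
\label{WEAK}
\|w\|_*\leq C_1\Big(\eps+\sup_{t\in\R}\,\l t\r^{-\beta}\|w(t)\|\Big).
\end{equation}
For $|t|\geq T$ we have $\l t\r^{-\beta}\|w(t)\|\leq C\eps$. Let then $t\in[j,j+1]\subset[-T,T]$.

Suppose first that $j$ is quiet, with equilibrium $u_\star$. With $K$ as in Lemma \ref{HYP},
$$w=(G+K^\sharp*G)*\Phi+w_0+K^\sharp*w_0,\qquad\Phi=F(u_1)-F(u_2)+f'(u_\star)w.$$
We have $\|\Phi(\tau)\|\leq C\|w(\tau)\|_1$ for all $\tau$, and \eqref{ASSF} gives $\|\Phi(\tau)\|\leq C\rho\|w(\tau)\|_1$ for $|\tau-j|\leq L$.
Denoting by $\gamma_\star$ the norm of $G+K^\sharp*G$ from $\HH$ to $\HH^1$, we obtain
$$\l t\r^{-\beta}\|w(t)\|\leq C\Big(\rho+\int_{|s|\geq L-1}\l s\r^\beta\gamma_\star(s)\d s\Big)\|w\|_*+C\eps.$$

Suppose next that $j$ is not quiet. Given an integer $n$, choose $\tau\in\{j+i/n:0\leq i<n\}$ with $|t-\tau|\leq1/n$, and let $P_n$ be the projection
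onto $e_1,\dots,e_n$. The derivative of $w-w_0$ is $G'*[F(u_1)-F(u_2)]$, whose norm in $\HH$ is at most $C\l t\r^\beta\|w\|_*$. Hence
$$\l t\r^{-\beta}\|w(t)\|\leq\|P_nw(\tau)\|+C\big(n^{-1}+\lambda_{n+1}^{-1/2}\big)\|w\|_*+C\eps.$$

We fix $\rho,L,n$ so that both coefficients of $\|w\|_*$ are at most $1/(2C_1)$. Then \eqref{WEAK} becomes
$$\|w\|_*\leq C\eps+C\max_\tau\|P_nw(\tau)\|,$$
where $\tau$ runs over at most $Nn$ times determined by the itinerary.
The vectors $(P_nu(\tau))_\tau$ lie in a bounded subset of $\R^{Nn^2}$, which we split into cubes of side $\eps$.
The claim follows with $D=N/\beta+Nn^2$.
\end{proof}

By the moment assumption, the map
$$\mathcal J(u)=\big(u(0),(G'*F(u))(0),u(0)-u(-\cdot)\big)$$
is Lipschitz from the $\N$-valued functions, endowed with $\|\cdot\|_*$, into $\H$. Moreover, $\mathcal J(\K)=\AA$.
For each $n$, Lemma \ref{COVER} provides a $C2^{-n}$-net $\E_n\subset\mathcal J(\K_{2^{-n}})$ of this set, with at most $C2^{nD}$ points.
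Let $\E$ be the closure of $\bigcup_n\E_n$. Then $\AA\subset\E$.
Since the sets $\K_\eps$ are nested, $\E_0\cup\dots\cup\E_n$ is a $C2^{-n}$-net of $\E$. So $\E$ is compact and $\dim\E\leq D$.

It remains to prove the rate. Let $z\in\BB(r)$. By Theorem \ref{THM1}, there is $t_1=t_1(r)$ such that $u(t)\in\N$ for $t\geq t_1$ and
Lemma \ref{QUIET} applies with any $t_0\geq t_1$. Given $t\geq2(t_1+L)$, define
$$\bar u(\tau)=u(t+\tau)\quad\text{if }t+\tau\geq t_1,\qquad\bar u(\tau)=0\quad\text{otherwise}.$$
Lemma \ref{DUH} and Proposition \ref{RES} give
$$\|\bar u(\tau)-(G*F(\bar u))(\tau)\|_1\leq Q(r)\l(t+\tau)_+\r^{-\beta}\leq Q(r)t^{-\beta}\l\tau\r^\beta.$$
Take $\eps=Q(r)t^{-\beta}$, enlarging $Q$ so that $T\leq t/2$. If $t$ is large enough that $\eps\leq1$, then $\bar u\in\K_\eps$, and thus
$\mathcal J(\bar u)$ is within $C\eps$ of $\E$. Finally,
$$\|\tilde S(t)z-\mathcal J(\bar u)\|_\H\leq Q(r)\Big(\qq(t)+\int_{t-t_1}^\infty\gamma+\sqrt{k(t-t_1)}\Big)\leq Q(r)t^{-\beta}.$$
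For the remaining bounded range of $t$ the estimate is trivial.
\qed

\subsection{Further remarks}
\noindent
{\bf I.} The set $\E$ takes the place of the exponential attractor of \cite{DGP}. We do not claim that it is positively invariant.

\smallskip
\noindent
{\bf II.} No compact set attracts faster than $\sqrt{k(t)}$. To see this, take $z_n=(\lambda_n^{-1/2}e_n,0,0)$, so that $\tilde S(t)z_n=S(t)z_n$,
and put $c_n=\lambda_n^{1/2}\l u(t),e_n\r$. Since $\eta^t(s)=u(t)-u_0$ for $s>t$, the component of $S(t)z_n$ along $e_n$ has squared norm at least
$$c_n^2+k(t)(c_n-1)^2\geq\frac{k(t)}{1+\kappa}.$$
On a compact set, these components tend to zero uniformly as $n\to\infty$.
If $\mu(s)\sim cs^{-p}$ with $p>1$, Theorem \ref{THM2} therefore gives every exponent $\beta<(p-1)/2$, and no exponent larger than $(p-1)/2$ is possible.

\section{Attractors: Infinite Dimension}
\label{SecINF}

\subsection{Statement of the theorem}
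The hyperbolicity assumption cannot be removed from Theorem \ref{THM2}.

\begin{theorem}
\label{THM3}
Let $\Omega$ be the unit ball, and assume that for some $p>2$
$$cs^{-p}\leq\mu(s)\leq Cs^{-p},\quad\forall s\geq1.$$
Then there are $f\in\C_{\rm c}^\infty(\R)$, with $f(0)=0$, and $g\in\C^\infty(\overline\Omega)$ such that
$\AA$ has infinite fractal dimension in $\H$ and $\LL\AA$ has infinite fractal dimension in $\V$.
\end{theorem}

Such an $f$ satisfies \eqref{ASSF}. A suitable multiple of $(1+s)^{-p}$ meets all the requirements of \cite{DGP} on the kernel except \eqref{NEC}.
The proof is given in Sec.\ \ref{SecLAST}. It rests on the following finite-dimensional construction.

\subsection{A gradient field with long chaotic transients}
Given constants $L,R>0$ and an integer $N\geq2$, we write the points of $\R^3$ as $a=(L\theta,y)$, with $y=(y_1,y_2)$, and set
$$\QQ=\{a:\,-2\leq\theta\leq4N+1,\ |y|\leq R\}.$$
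Given a field $X$ and $\delta>0$, a \emph{pseudo-orbit} is a curve $a\in\C^1(\R;\R^3)$ such that $|\dot a(t)-X(a(t))|\leq\delta$ whenever $a(t)\in\QQ$.

\begin{lemma}
\label{CHAOS}
There are positive constants $L,R,\delta,c$, nonzero vectors $n_1,\dots,n_{J+2}\in\R^3$, and functions $\chi_1,\dots,\chi_J,\chi$ on $\R$,
bounded with all their derivatives, such that the following holds for every $N\geq2$. Put
$$X(a)=\sum_{i=1}^J\chi_i(n_i\cdot a)n_i,\qquad I_j(a)=\chi(n_{J+1}\cdot a-j)-\chi(n_{J+2}\cdot a-j).$$
Let $\C_0$ be a set of pseudo-orbits, compact and connected for the locally uniform convergence,
whose values at $t=0$ form the segment $\{(0,s,0):|s|\leq1\}$.
Then for each $\varsigma\in\{-1,1\}^{N-1}$ there is $a\in\C_0$ such that, for all $t\leq2N$ and $1\leq j<N$,
$$a(t)\in\QQ,\qquad\varsigma_jI_j(a(t))\geq0,\qquad\int_0^{2N}\varsigma_jI_j(a(\tau))\d\tau\geq c.$$
\end{lemma}

\begin{proof}
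{\it Step 1.} Let $\Sigma=[-1,1]^2$. We construct $R>2$ and a smooth function $W_0(\theta,y)$, 1-periodic in $\theta$, with two properties.
First, $y\cdot\nabla_yW_0>0$ for $|y|=R$. Second, every solution of $y'=\nabla_yW_0(\theta,y)$ with $y(0)\in\Sigma$
remains in $\{|y|<R\}$ for $\theta\in[0,1]$ and satisfies
\begin{equation}
\label{HORSE}
|y_2(1)|<1,\qquad y_1(1)<-1\ \text{ if }|y_1(0)|=1,\qquad y_1(1)>1\ \text{ if }|y_1(0)|=\tfrac14.
\end{equation}
Take a smooth family of embedded arcs $\Gamma_\theta(s)$, $|s|\leq2$, equal to $(s,0)$ for $\theta\leq1/2$ and to $(2-4s^2,s/2)$ for $\theta\geq3/4$.
For instance, rotate and shrink the segment to $(0,s/2)$, and then bend it horizontally.
Let ${\sf n}_\theta$ be the unit normal. In the tubular coordinates $y=\Gamma_\theta(s)+\xi\,{\sf n}_\theta(s)$, the function
$$\int_0^s\partial_\theta\Gamma_\theta\cdot\partial_s\Gamma_\theta\,\d s+\xi\,\partial_\theta\Gamma_\theta\cdot{\sf n}_\theta$$
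has gradient $\partial_\theta\Gamma_\theta$ along the arc. Cutting it off away from $\Gamma_\theta([-1,1])$, we get a compactly supported potential,
vanishing for $\theta\notin[1/2,3/4]$, whose flow carries $(s,0)$ to $(2-4s^2,s/2)$ for $|s|\leq1$.
For $\theta\in(0,1/2)$ we use a compactly supported potential equal to $-\zeta(\theta)y_2^2$ near $\Sigma$, where $\zeta\geq0$ is a bump function.
If $\int\zeta$ is large, $\Sigma$ is first squeezed close to the horizontal axis, and \eqref{HORSE} follows by continuity.
Finally, we add a radial function of $y$ which vanishes on a disc containing all these supports and has positive derivative at $|y|=R$.

\smallskip
\noindent
{\it Step 2.} By compactness and the Gronwall lemma, there is $\delta_0>0$ such that the second property holds, on each interval $[j,j+1]$,
for all curves with $|y'-\nabla_yW_0|\leq\delta_0$ as long as $|y|\leq R$.
Approximate $W_0$ in $\C^1(\R\times\{|y|\leq R\})$ by a trigonometric polynomial $W(\theta,y)$.
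Let $B$ be smooth, with $B'=-1$ on $(-\infty,-2]$ and $B'=1$ on $[-1,\infty)$. The field
$$X=\nabla_a\big[L^2B(\theta)+W(\theta,y)\big]$$
has the required form. Inside $\QQ$, a pseudo-orbit satisfies
$$|\dot\theta-B'(\theta)|\leq CL^{-2}+\delta L^{-1},\qquad|\dot y-\nabla_yW|\leq\delta.$$
We choose $W$ close enough to $W_0$, then $L$ large and $\delta$ small. In this way pseudo-orbits cross $\partial\QQ$ only outwards and,
in the part of $\QQ$ where $\theta\geq-1$, they satisfy
$$\tfrac12\leq\dot\theta\leq2,\qquad|\d y/\d\theta-\nabla_yW_0|\leq\delta_0.$$
In particular, the curves of $\C_0$ stay in $\QQ\cap\{\theta\leq0\}$ for $t\leq0$.

\smallskip
\noindent
{\it Step 3.} We use a consequence of the cut wire theorem \cite{NAD}: if the range of a continuous real function on a metric continuum
contains a compact interval, then some subcontinuum is mapped onto that interval.
Set $\varsigma_j=1$ for $j=0$ and for $j\geq N$. Suppose that $\C_j\subset\C_0$ is a continuum whose curves stay in $\QQ$ until $\theta=j$,
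and there take values $y^j\in\Sigma$ such that $y_1^j$ covers $[-1,1]$. This is true for $j=0$.
If $j<4N$, these curves stay in $\QQ$ until $\theta=j+1$, and $y^{j+1}$ is continuous on $\C_j$.
Choose a subcontinuum on which $\varsigma_jy_1^j$ has range $[1/4,1]$. By \eqref{HORSE}, it contains a continuum $\C_{j+1}$ on which
$y_1^{j+1}$ has range $[-1,1]$, and we can iterate.

Any $a\in\C_{4N}$ stays in $\QQ$ for $t\leq2N$, and $\theta(2N)\geq N$. Moreover, for some fixed $\delta_1\in(0,1)$, we have $\varsigma_jy_1\geq1/8$
whenever $|\theta-j|\leq\delta_1$ and $1\leq j<N$. Let $\chi$ be smooth, with $\chi'>0$ on $(-\delta_1/2,\delta_1/2)$ and $\chi'=0$ elsewhere, and define
$$n_{J+1}\cdot a=\theta+\frac{\delta_1}{2R}\,y_1,\qquad n_{J+2}\cdot a=\theta.$$
Along $a$, the quantity $\varsigma_jI_j$ vanishes when $|\theta-j|\geq\delta_1$, is nonnegative otherwise,
and is bounded below by a positive constant when $|\theta-j|\leq\delta_1/4$.
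\end{proof}

\section{Proof of Theorem \ref{THM3}}
\label{SecLAST}

\noindent
The eigenvalue $\lambda=\lambda_2$ of the ball is triple. An orthonormal basis of its eigenspace is formed by the components of
$$\ee(x)=\jmath(|x|)\,x,$$
where $\jmath(|x|)$ is smooth and positive in $\Omega$. Let $P^\perp$ be the projection onto the orthogonal complement.
We call a pair $(f_0,\phi_0)$ \emph{resonant} if
\begin{itemize}
\item[$\bullet$] $f_0\in\C_{\rm c}^\infty(-2,2)$, and $f_0(u)=-\lambda u$ on $[-1,\tau_0]$ for some $\tau_0>0$;
\item[$\bullet$] $\phi_0\in\C_{\rm c}^\infty(\Omega\setminus\{0\})$ and $-1<\phi_0\leq0$.
\end{itemize}
For $f=f_0$ and $g=(A-\lambda)\phi_0$, the functions $\phi_0+a\cdot\ee$ with $|a|$ small are equilibria.
We shall implant the field of Lemma \ref{CHAOS} in a small part of this family, while keeping the pair resonant.

\begin{proposition}
\label{STAGE}
Let $(f_0,\phi_0)$ be resonant and let $q\geq2$ be an integer. There is $C_*$ such that, for every small $\rho>0$, there is a resonant pair $(f_1,\phi_1)$ with
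$$\|f_1-f_0\|_{\C^q}+\|\phi_1-\phi_0\|_{\C^q}\leq C_*\rho$$
and with the following property. If $f\in\C_{\rm c}^\infty(\R)$, $f(0)=0$ and
\begin{equation}
\label{CLOSE}
\|f-f_1\|_{L^\infty}+\|g-(A-\lambda)\phi_1\|\leq\rho^{C_*},
\end{equation}
then $\LL\AA$ contains $2^{N-1}$ points at mutual distance at least $\rho^{C_*}$, where $N=\lfloor\rho^{-1/4}\rfloor$.
\end{proposition}

Until the end of Sec.\ \ref{SubREAD}, constants may depend on $f_0,\phi_0,q$ but not on $\rho$, and $o(\cdot)$ refers to $\rho\to0$. We set
$$\sigma=\rho^{q+6},\qquad\alpha=\sigma^{q+2},$$
and we take $C_*$ so large that $\rho^{C_*}\leq\alpha^2$. Note that $|a|\leq C\rho^{-1/4}$ on $\QQ$.

\subsection{Realization of the field}
Fix $d\in\R^3$ with $d\cdot n_i\neq0$ for all $i\leq J+2$. Choose points $x_i\in\R n_i$ so close to the origin that, near each $x_i$, we have $\phi_0=0$ and
$\nabla(d\cdot\ee)\neq0$. We also arrange that the numbers $d\cdot\ee(x_i)$ are positive and distinct. Then $\ee(x_i)=\ell_in_i$ with $\ell_i\neq0$. Let
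$$U_0=\phi_0+\rho^qd\cdot\ee,\qquad m_i=\min_{|x-x_i|\leq2\rho}U_0(x).$$
The integral over $c'\in\R$ of the measure of $\{|U_0-c'|\leq2\rho^{q+5}\}$ equals $4\rho^{q+5}|\Omega|$. Hence there are levels
$c_i\in[m_i-2\rho^{q+1},m_i-\rho^{q+1}]$ such that
\begin{equation}
\label{THIN}
\big|\{|U_0-c_i|\leq2\rho^{q+5}\}\big|\leq C\rho^4.
\end{equation}
These levels are at distance at least $c\rho^q$ from each other, and $c_i\geq c\rho^q$.
Let $\zeta$ be smooth and supported in $\{|x|<2\}$, with $0\leq\zeta\leq1$ and $\{\zeta=1\}=\{|x|\leq1\}$. Define
$$\phi_1=\phi_0+\sum_{i=1}^J\zeta\Big(\frac{x-x_i}\rho\Big)(c_i-U_0),\qquad U=\phi_1+\rho^qd\cdot\ee.$$
The added terms are nonpositive and are $O(\rho)$ in $\C^q$.
For $i\leq J$ we have $U=c_i$ on the ball $B_i=\{|x-x_i|\leq\rho\}$, and $U-c_i\geq(1-\zeta)\rho^{q+1}$ on the double ball.
Set $B_i=\emptyset$ for $i>J$. Together with \eqref{THIN}, this gives
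\begin{equation}
\label{THIN2}
\big|\{|U-c_i|\leq2\rho^{q+5}\}\setminus B_i\big|=o(\rho^3),\qquad i\leq J+2.
\end{equation}

Let $\vartheta\in\C_{\rm c}^\infty(-1,1)$ equal $1$ on $[-1/2,1/2]$. Put $\gamma_i=3/(4\pi\ell_i)$ for $i\leq J$, and $\gamma_i=1$, $\chi_i=\chi$ for $i>J$. Define
$$f_1=f_0-f_*,\qquad f_*(u)=\alpha\sum_{i=1}^{J+2}\gamma_i\,\vartheta\Big(\frac{u-c_i}{\rho^{q+5}}\Big)\chi_i\Big(\frac{u-c_i}{\sigma\ell_i}\Big).$$
Then $\|f_*\|_{\C^q}\leq C\sigma^2$ and $|f_*'|\leq C\alpha/\sigma$. Since $f_*$ is supported in $(0,1)$, the pair $(f_1,\phi_1)$ is resonant. For $a\in\QQ$, let
$$\Psi_0(a)=f_*(U+\sigma a\cdot\ee).$$
Both $\|\Psi_0\|$ and the Lipschitz constant of $\Psi_0:\QQ\to\HH$ are $O(\alpha)$.
Observe that $|\sigma a\cdot\ee|=o(\rho^{q+5})$. Hence, on $B_i$,
$$\Psi_0(a)=\alpha\gamma_i\chi_i(a\cdot\ee/\ell_i)=\alpha\gamma_i\big[\chi_i(n_i\cdot a)+O(\rho^{3/4})\big].$$
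By \eqref{THIN2}, the rest of the support of $\Psi_0(a)$ has measure $o(\rho^3)$. Therefore, uniformly on $\QQ$,
\begin{equation}
\label{FIELD}
\l\Psi_0(a),\ee\r=\alpha\rho^3\big[X(a)+o(1)\big].
\end{equation}

The last two terms of $f_*$ do not contribute to \eqref{FIELD}; their role is to record the symbols.
Let $i>J$ and $1\leq j<N$. Near $x_i$ we have $U=\rho^qd\cdot\ee$, with nonzero gradient.
So there is a point $x_{ij}$ within $C\rho$ of $x_i$ at which $U=c_i-\sigma\ell_ij$. For $|x-x_{ij}|\leq\rho^7$,
$$\Psi_0(a)=\alpha\big[\chi(n_i\cdot a-j)+O(\rho^{3/4})\big].$$
Let $\varphi_{ij}\geq0$ be a standard mollifier of unit mass supported in this ball, and let $\varphi_j=\varphi_{J+1,j}-\varphi_{J+2,j}$.
By \eqref{FIELD}, inserting $P^\perp$ costs only $O(\alpha\rho^3)$. Thus
\begin{equation}
\label{RECORD}
\|\varphi_j\|_1\leq C\rho^{-18},\qquad\l P^\perp\Psi_0(a),\varphi_j\r=\alpha\big[I_j(a)+O(\rho^{3/4})\big].
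\end{equation}

\subsection{A continuum of solutions}
Let $f,g$ satisfy \eqref{CLOSE}. We look for solutions
$$u=U+\sigma a(t)\cdot\ee+v(t),\qquad v=P^\perp v.$$
Since $(A-\lambda)U=(A-\lambda)\phi_1$, equation \eqref{EQ} is equivalent to
\begin{equation}
\label{SPLIT}
\begin{cases}
\sigma(\ddot a+\lambda k*\dot a)=\l\Psi,\ee\r,\\
\ptt v+(1+\kappa)Av-\mu*Av-\lambda v=P^\perp\Psi,
\end{cases}
\end{equation}
where $\Psi=g-(A-\lambda)\phi_1-f(u)-\lambda u$.

Both left-hand sides can be inverted. Since $p>2$, the kernel $k$ is summable, and $\Re\hat k(\i\omega)>0$ for all $\omega$ by \eqref{IM}.
We apply Lemma \ref{WIENER} to the scalar kernel with transform $(\lambda\hat k-1)/(1+\i\omega)$, and obtain $\rr\in L^1(\R)$ with
$$\hat\rr(\i\omega)=\frac1{\i\omega+\lambda\hat k(\i\omega)},\qquad r_0=\int_\R\rr>0.$$
Next, for $\lambda_n\neq\lambda$, the numbers $1-\lambda/D_n(\i\omega)$ are bounded away from zero, by \eqref{IM} and \eqref{DN}.
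So Lemma \ref{WIENER} applies to $K=-\lambda P^\perp G$ with $b=1$. The kernel $G_\perp=P^\perp(G+K^\sharp*G)$ satisfies
$$A^{1/2}G_\perp\in\W_1,\qquad\int_\R G_\perp=(A-\lambda)^{-1}P^\perp.$$
If $\Psi$ is bounded in $\HH$, then $v=G_\perp*\Psi$ equals $G*(\lambda v+P^\perp\Psi)$. It therefore solves the second equation of \eqref{SPLIT}, and
$\|v\|_1+\|\pt v\|\leq C\sup\|\Psi\|$.

Put $\nu=r_0\alpha\rho^3/\sigma$. Given $M$, let $\mathcal X$ be the set of pairs $(a,v):\R\to\R^3\times P^\perp\HH$ such that
$$|a(0)|\leq1,\quad|a(t)-a(\tau)|\leq M\nu|t-\tau|,\quad\|v(t)\|_1\leq M\alpha,\quad\|v(t)-v(\tau)\|\leq|t-\tau|.$$
This set is convex, and compact for the norm $\sup_t\e^{-|t|}(|a(t)|+\|v(t)\|)$.
Let $\pi$ be the nearest point projection onto $\QQ$. For $(a,v)\in\mathcal X$, we define $\Psi$ as above, but with $\pi a$ in place of $a$.
The function $f_0(y)+\lambda y$ has bounded second derivative and vanishes on $[-1,\tau_0]$, which contains the values of $U+\sigma\pi a\cdot\ee$. Hence
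\begin{equation}
\label{ERR}
\|\Psi(t)-\Psi_0(\pi a(t))\|\leq C\alpha^2+C\|v\|_1^2+C\frac\alpha\sigma\|v\|\leq Q(M)\frac{\alpha^2}\sigma=o(\alpha\rho^3).
\end{equation}
For $s\in[-1,1]$, consider the map
$$(s,a,v)\mapsto\Big((0,s,0)+\frac1\sigma\int_0^t\rr*\l\Psi,\ee\r\,\d\tau,\ G_\perp*\Psi\Big).$$
By \eqref{FIELD} and \eqref{ERR}, it takes values in $\mathcal X$ if we fix $M$ large and then take $\rho$ small.
It is continuous by dominated convergence, since $f$ is Lipschitz.

Browder's theorem \cite{BRO} states that, for a continuous map $[-1,1]\times\mathcal X\to\mathcal X$ with $\mathcal X$ a compact convex subset of a Banach space,
the set of pairs formed by a parameter and a fixed point contains a continuum projecting onto $[-1,1]$.
At a fixed point, \eqref{FIELD} and \eqref{ERR} give
$$\nu^{-1}\dot a(t)=r_0^{-1}(\rr*X(\pi a))(t)+o(1)=X(\pi a(t))+o(1)$$
uniformly in $t$. For the last equality we used that $X$ is bounded and Lipschitz, and that $\int|\rr(\tau)|\min\{1,\nu|\tau|\}\d\tau\to0$.
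Hence the curves $a(\cdot/\nu)$ form a continuum of pseudo-orbits as in Lemma \ref{CHAOS}.

Let $T=2N/\nu$. For each $\varsigma\in\{-1,1\}^{N-1}$ we obtain a fixed point such that, for $t\leq T$ and $1\leq j<N$,
\begin{equation}
\label{SYMB}
a(t)\in\QQ,\qquad\varsigma_jI_j(a(t))\geq0,\qquad\int_0^T\varsigma_jI_j(a(\tau))\d\tau\geq\frac c\nu.
\end{equation}
Thus $\pi a=a$ on $(-\infty,T]$, where $u$ is a bounded solution of \eqref{EQ}. Its state $z_\varsigma=z(T)$ belongs to $\AA$.

\subsection{Reading the symbols from the minimal state}
\label{SubREAD}
Let $t\leq T$. By \eqref{ERR} and the Lipschitz bounds on $\Psi_0$ and $a$,
$$\|\Psi(t-\tau)-\Psi_0(a(t))\|\leq C\frac{\alpha^2}\sigma+C\alpha\nu|\tau|\leq C\frac{\alpha^2}\sigma\l\tau\r.$$
Integrating against $G_\perp(\tau)$, we get
$$\|v(t)-(A-\lambda)^{-1}P^\perp\Psi_0(a(t))\|_1\leq C\alpha^2/\sigma\leq C\alpha\rho^{24}.$$
Since $(A-\lambda)(u-\phi_1)=(A-\lambda)v$, it follows from \eqref{RECORD} that
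\begin{equation}
\label{READ}
\l(A-\lambda)(u(t)-\phi_1),\varphi_j\r=\alpha\big[I_j(a(t))+O(\rho^{3/4})\big],\quad\forall t\leq T.
\end{equation}
Now consider
$$Y_\varsigma=\int_0^\infty\mu(T+s)[u(T-s)-\phi_1]\d s=k(T)[u(T)-\phi_1]-\int_T^\infty(\Lambda\eta^T)(\tau)\d\tau,$$
where the second equality comes from \eqref{LAM}. This expression and the Cauchy--Schwarz inequality show that
\begin{equation}
\label{YLIP}
\|Y_\varsigma-Y_{\varsigma'}\|_1\leq C\|\LL z_\varsigma-\LL z_{\varsigma'}\|_\V.
\end{equation}
On the other hand, \eqref{SYMB} and \eqref{READ} yield
$$\varsigma_j\l(A-\lambda)Y_\varsigma,\varphi_j\r\geq\alpha\Big[\frac c\nu\mu(2T)-C\rho^{3/4}k(T)\Big].$$
By the power law assumption, $\mu(2T)/\nu=T\mu(2T)/(2N)\geq c\rho^{1/4}k(T)$.
So, for small $\rho$, the right-hand side is at least $c\alpha\rho^{1/4}k(T)$.
If $\varsigma\neq\varsigma'$, we choose $j$ with $\varsigma_j=-\varsigma'_j$ and conclude from \eqref{RECORD} and \eqref{YLIP} that
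$$\|\LL z_\varsigma-\LL z_{\varsigma'}\|_\V\geq c\alpha\rho^{19}k(T).$$
Both $1/\alpha$ and $T$ are bounded by fixed powers of $1/\rho$, and $k(T)\geq cT^{1-p}$.
Enlarging $C_*$, we have proved Proposition \ref{STAGE}.
\qed

\subsection{Conclusion of the proof}
Start from any resonant pair, and apply Proposition \ref{STAGE} successively for $q=2,3,\dots$
At stage $q$, denote by $\eps_q=\rho^{C_*}$ and $N_q$ the resulting tolerance and integer. We choose $\rho$ so small that
$$\eps_q\leq\frac1q,\qquad(N_q-1)\ln2\geq q\ln\frac3{\eps_q},$$
which is possible because $\rho^{-1/4}$ grows faster than $\ln(1/\rho)$.
We also require that the $\C^q$ norm of the correction be at most $c\,2^{-q}\min\{1,\eps_2,\dots,\eps_{q-1}\}$, with $c$ a small fixed constant.
The pairs then converge in $\C^\infty$ to some $(f,\phi)$, where $f$ is supported in $[-2,2]$ and $f(0)=0$.
With $g=-\Delta\phi-\lambda\phi$, condition \eqref{CLOSE} holds at every stage. Hence
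$$\ln{\rm N}_{\eps_q/3}(\LL\AA)\geq(N_q-1)\ln2\geq q\ln\frac3{\eps_q},\quad\forall q\geq2.$$
Thus $\dim\LL\AA=\infty$. Since $\LL$ is a contraction, $\dim\AA=\infty$ as well.
\qed

\subsection{Further remarks}
\noindent
{\bf I.} Apart from the summability of $k$, the power law was used only in Sec.\ \ref{SubREAD}.
The conclusion $\dim\AA=\infty$ in $\H$ holds whenever $k$ is summable and $s^{-b}\ln\mu(s)\to0$ as $s\to\infty$, for every $b>0$.
Indeed, $I_j$ is Lipschitz, so by \eqref{SYMB} the difference $w$ of two of our solutions satisfies $\int_0^T\|w\|_1^2\geq c\sigma^2/T$.
This integral is at most $C(T+1/\mu(T))\|z_\varsigma-z_{\varsigma'}\|_\H^2$.
The points $z_\varsigma$ are therefore at mutual distance at least $\e^{-o(N)}$, and the same induction applies.

\smallskip
\noindent
{\bf II.} We do not know whether the dimension can be infinite for kernels with almost exponential decay, or for polynomial nonlinearities.

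\end{document}
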